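# NON-HOPFIAN GARSIDE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spherical Artin groups are linear, so their surjective endomorphisms are injective. We show that this last property fails for Garside groups: we construct an explicit Garside monoid, with a Garside element of length 3, whose group of fractions is isomorphic to a proper quotient of itself. The same construction gives a non-Hopfian systolic group with a C(3)-T(6) presentation. It also gives infinitely many pairwise non-isomorphic Garside groups, each of which is a quotient of all the others.

Key words: Garside groups; Hopf property; triangle presentations; systolic groups; biautomatic groups.

MSC 2020: 20F36, 20F05, 20F06, 20F67, 20E26.

## Introduction

A group is *Hopfian* if each of its surjective endomorphisms is injective. By a theorem of Malcev, finitely generated linear groups are Hopfian, and this applies to all spherical Artin groups [5][8]. The Garside groups of Dehornoy and Paris [7][6] share many properties with spherical Artin groups; in particular they are torsion-free and biautomatic. Haettel and Huang showed in [11] that they need not be linear, which leaves open whether they are Hopfian.

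Here we answer this question in the negative. We prove more: a Garside group is not determined by the class of its quotients, even up to finitely many possibilities. Our examples are central extensions of groups defined by C(3)-T(6) presentations, and these groups are not Hopfian either. By contrast, torsion-free hyperbolic groups are Hopfian [18].

The closest earlier work is Wise's construction [20] of a non-Hopfian group that is automatic and CAT(0); for other non-Hopfian CAT(0) groups, see [15]. We use Wise's scheme, in which an expanding endomorphism of a base group is extended to a surjective endomorphism of an HNN extension. His base group is $\mathbb Z^2$, and the triangles of his complex are not equilateral. To obtain a Garside structure, we replace $\mathbb Z^2$ with a classical lattice of type $\tilde A_2$. The main point is that this lattice contains an element of half-integral translation length which the expanding endomorphism sends to a conjugate of its inverse square.

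Section 1 recalls the results we need. In Section 2, we associate a Garside monoid with each suitable presentation by triangles, and we show that such presentations are preserved by certain HNN extensions. The non-Hopfian example is constructed in Section 3. In Section 4, we deduce the infinite family of Garside groups with the same quotients.

## 1. Background from Garside groups and triangle complexes

### *Garside monoids and intervals*

**Definition.** [6] A monoid is *Garside* if it is cancellative, has no nontrivial invertible element, admits left and right lcm's, and contains an element $\Delta$ whose left and right divisors coincide, are finite in number and generate the monoid. The divisors of $\Delta$ are called *simple*. A *Garside group* is the group of fractions of a Garside monoid.

Let $\Gamma$ be a group generated as a monoid by a finite set $X$, and let $\ell(g)$ be the minimal length of a positive word on $X$ representing $g$. We write
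$$g\preceq h \iff \ell(g)+\ell(g^{-1}h)=\ell(h),\qquad g\preceq' h\iff \ell(hg^{-1})+\ell(g)=\ell(h).$$
We shall recognize Garside monoids with the standard interval criterion.

**Proposition 1.1.** [1, Section 0.5][9, Section 5][17, Section 2] *Let $\Delta\in\Gamma$. Assume that the sets $\{g: g\preceq\Delta\}$ and $\{g: g\preceq'\Delta\}$ are equal to the same set $P$, that $P$ contains $X$, and that $P$ is a lattice for both orders. Consider the monoid generated by a copy of $P$, with the relations $g\cdot h=gh$ whenever $g,h,gh\in P$ and $\ell(gh)=\ell(g)+\ell(h)$. This monoid is Garside, with Garside element $\Delta$ and set of simple elements $P$.*

### *Complexes of equilateral triangles*

In a complex made of Euclidean equilateral triangles of side 1, the link of a vertex is a graph whose edges have length $\pi/3$.

**Proposition 1.2.** [2, Chapters II.1 and II.4–II.6] *Let $K$ be a finite connected complex of this kind, in which no vertex link contains a cycle with fewer than six edges.*

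*(i) The universal cover $\widetilde K$ is CAT(0). In particular, two of its points are joined by a unique geodesic.*

*(ii) An edge path in $\widetilde K$ is a geodesic if, at each inner vertex, the incoming and outgoing edges are at distance at least $\pi$ in the link.*

*(iii) The translation lengths $|g|$ of the elements of $\pi_1(K)$ satisfy $|g^r|=r|g|$ for $r\geq1$. There is $\varepsilon>0$ such that $|g|\geq\varepsilon$ for every $g\neq1$.*

### *HNN extensions*

Let $v,w$ be elements of infinite order in a group $H$. Then $H$ embeds in $\langle H,t: tvt^{-1}=w\rangle$. Moreover, by Britton's lemma [16, Chapter IV], a word that involves $t$ and represents 1 must contain a factor $tht^{-1}$ with $h\in\langle v\rangle$, or a factor $t^{-1}ht$ with $h\in\langle w\rangle$.

## 2. Monoid presentations from triangular systems

Haettel and Huang have derived Garside structures from buildings of type $\tilde A_n$ [11] and from systolic presentations [12]. Proposition 2.2 below is a version of their constructions suited to our presentations, and we include its proof.

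**Definition.** Let $X$ be a finite alphabet, and let $T\subseteq X^3$ be closed under cyclic permutation. Assume that every letter occurs in a triple of $T$, and that $T$ contains no triple $(x,x,x)$. The *link* of $(X,T)$ is the bipartite graph with two vertices $x^+,x^-$ for each $x\in X$, and with one edge joining $x^+$ to $y^-$ for each $(x,y,z)\in T$. We call $(X,T)$ a *triangular system* if its link has no multiple edge and no cycle of length 4.

With a triangular system we associate the group
$$G=\langle\,X : xyz=1\ \text{ for }(x,y,z)\in T\,\rangle,$$
the *type* homomorphism $\tau:G\to\mathbb Z/3$ sending every letter to 1, and the group
$$\widehat G=\{(g,n)\in G\times\mathbb Z:\ \tau(g)\equiv n \bmod 3\}.$$

A nonempty positive word $w_1\cdots w_m$ on $X$ is called *straight* if, for every $i$ modulo $m$, the vertices $w_i^+$ and $w_{i+1}^-$ are not adjacent in the link.

Let $K$ be the complex with one vertex, one loop for each letter, and one equilateral triangle for each cyclic class of triples. Its fundamental group is $G$. Its vertex link is the link of $(X,T)$, where $x^-$ and $x^+$ are the initial and terminal ends of the loop $x$. So Proposition 1.2 applies to $K$.

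**Lemma 2.1.** *Let $(X,T)$ be a triangular system.*

*(i) Distinct letters represent distinct elements of $G$. For $x,y,z\in X$, the equality $xyz=1$ holds in $G$ if and only if $(x,y,z)\in T$.*

*(ii) All powers of a straight word of length $m$ label geodesics of $\widetilde K$. In particular, such a word represents an element of infinite order and translation length $m$.*

*Proof.* Edges are geodesics, so two distinct edges of $\widetilde K$ cannot have the same endpoints. Hence distinct letters are distinct in $G$.

If $x^+$ and $y^-$ are not adjacent, they are at least three edges apart, because the link is bipartite. The path labelled $xy$ is then a geodesic of length 2, so $xy$ is not the inverse of a letter. Thus $xyz=1$ implies $(x,y,z')\in T$ for some letter $z'$, and then $z'=z$. This proves (i), and the same angle estimate gives (ii). □

**Proposition 2.2.** *Let $(X,T)$ be a triangular system. Let $M$ be the monoid with generating set $X$ and relations*
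$$\begin{aligned} yz&=y'z' &&\text{for }(x,y,z),\,(x,y',z')\in T,\\ xyz&=x'y'z' &&\text{for }(x,y,z),\,(x',y',z')\in T.\end{aligned}\tag{2.1}$$
*Then $M$ is a Garside monoid with $|X|$ atoms and $2|X|+2$ simple elements. Its group of fractions is $\widehat G$.*

*Proof.* Identify each letter $x$ with $(x,1)\in G\times\mathbb Z/6$, and let $\Gamma$ be the subgroup generated by $X$. The element $\Delta=(1,3)$ is central of order 2. For $(x,y,z)\in T$ we have $xyz=\Delta$ and $x^{-1}=yzxyz$, so $X$ generates $\Gamma$ as a monoid.

The second coordinate shows that $\ell(\Delta)=3$. By Lemma 2.1, the shortest words for $\Delta$ are exactly the triples of $T$. Put $\bar z=z^{-1}\Delta$ for $z\in X$. The prefixes of these words, as well as their suffixes, represent the elements of
$$P=\{1\}\sqcup X\sqcup\{\bar z: z\in X\}\sqcup\{\Delta\}.$$

For letters $x$ and $z$, we have $x\preceq\bar z$ exactly when $z^+$ is adjacent to $x^-$, and $x\preceq'\bar z$ exactly when $x^+$ is adjacent to $z^-$. The link has no cycle of length 4. So, for either order, two distinct letters lie below at most one element $\bar z$, and two distinct elements $\bar z$ lie above at most one letter. Hence $P$ is a lattice for both orders.

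By Proposition 1.1, the monoid with generators $x,\bar x,\Delta$ and relations
$$y\cdot z=\bar x\quad\text{for }(x,y,z)\in T,\qquad x\cdot\bar x=\bar x\cdot x=\Delta\quad\text{for }x\in X$$
is Garside. Eliminating the generators $\bar x$ and $\Delta$ gives (2.1).

The group of fractions has the presentation $\langle X,\Delta: xyz=\Delta \text{ for }(x,y,z)\in T\rangle$. In this group, $\Delta$ is central since $x\cdot yzx=xyz\cdot x$, and the quotient by $\langle\Delta\rangle$ is $G$. Consider the homomorphism to $G\times\mathbb Z$ given by $x\mapsto(x,1)$. Its kernel lies in $\langle\Delta\rangle$ and it sends $\Delta$ to $(1,3)$, so it is injective. Its image lies in $\widehat G$, projects onto $G$ and contains $(1,3)$, so the image is $\widehat G$. □

**Lemma 2.3.** *Let $G$ and $G'$ be the groups of two triangular systems, and let $f:G\to G'$ be a surjective homomorphism that preserves the type. Then $(g,n)\mapsto(f(g),n)$ is a surjective homomorphism $\widehat G\to\widehat{G'}$, with kernel $\ker f\times\{0\}$.*

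*Proof.* Since $f$ preserves the type, $(g,n)$ belongs to $\widehat G$ if and only if $(f(g),n)$ belongs to $\widehat{G'}$. Both assertions follow. □

We now glue an annulus of triangles along two straight words.

**Lemma 2.4.** *Let $(X,T)$ be a triangular system with group $G$, and let $v=v_1\cdots v_m$ and $w=w_1\cdots w_m$ be straight words of the same length. For $i$ modulo $m$, adjoin new letters $p_i,q_i$ and the cyclic permutations of the triples*
$$(v_i,p_i,q_i),\qquad (w_i,q_{i+1},p_i).\tag{2.2}$$
*The result is a triangular system, in which the straight words of $(X,T)$ remain straight. Its group is $\langle G,t: tvt^{-1}=w\rangle$, where $t=q_1$.*

*Proof.* The new link is obtained from the old one by attaching the $2m$ arcs of length 3
$$\big(v_i^+,\ p_i^-,\ q_{i+1}^+,\ v_{i+1}^-\big),\qquad \big(w_i^+,\ q_{i+1}^-,\ p_{i+1}^+,\ w_{i+1}^-\big).$$
Their inner vertices are new, pairwise distinct, and of valence 2. By straightness, the ends of each arc are at least three edges apart in the old link. So a cycle using exactly one new arc has length at least 6, and the same is clear for a cycle using two or more. No new edge joins two old vertices, so straight words remain straight.

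The new relations read $p_i^{-1}=q_iv_i=w_iq_{i+1}$. We eliminate the letters $p_i$, then $q_2,\dots,q_m$. The single relation $q_1v=wq_1$ remains. □

**Example 2.5.** Take seven letters $x_k$, with $k\in\mathbb Z/7$, and the triples $(x_k,x_{k+d},x_{k+3d})$ with $d\in\{1,2,4\}$. A cyclic permutation replaces $(k,d)$ with $(k+d,2d)$. The vertices $x_k^+$ and $x_l^-$ are adjacent exactly when $l-k\in\{1,2,4\}$. The six differences between distinct elements of $\{1,2,4\}$ are distinct modulo 7, so this is a triangular system. Its link is the incidence graph of the Fano plane, and its group is
$$V=\langle\,x_0,\dots,x_6: x_kx_{k+1}x_{k+3}=1\ \text{ for }k\in\mathbb Z/7\,\rangle.$$
This is one of the classical groups acting simply transitively on the vertices of a building of type $\tilde A_2$ [3]. We shall use its relations in the form
$$x_kx_{k+1}=x_{k+3}^{-1},\qquad x_kx_{k+2}=x_{k+6}^{-1},\qquad x_kx_{k+4}=x_{k+5}^{-1}.\tag{2.3}$$

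## 3. Garside groups need not be Hopfian

We first define an endomorphism of $V$. We then add seven stable letters so that it becomes surjective.

**Lemma 3.1.** *The formula $\varphi(x_k)=x_{-2k}^{-2}$ defines an endomorphism of $V$.*

*Proof.* By (2.3), for every $j$ we have
$$\begin{aligned}x_j^2\,x_{j+4}^2\,x_{j+6}^2&=x_j\,(x_jx_{j+4})(x_{j+4}x_{j+6})\,x_{j+6}\\&=x_j\,x_{j+5}^{-1}x_{j+3}^{-1}\,x_{j+6}\\&=x_j\,x_{j+2}\,x_{j+6}=1.\end{aligned}$$
The image of the relator $x_kx_{k+1}x_{k+3}$ is the inverse of the left-hand side for $j=-2k-6$. □

Consider the words
$$u=x_4x_5x_6x_0x_1x_2x_3,\qquad v=x_5x_3x_1x_6x_4x_2x_0.$$
In the cyclic word $v$, each index exceeds the previous one by 5 modulo 7. Since neither 5 nor 0 belongs to $\{1,2,4\}$, the word $v$ and the positive powers of each letter $x_k$ are straight.

**Lemma 3.2.** *In $V$ we have*
$$v=u^{-2},\qquad \varphi(u)=x_1\,v\,x_1^{-1},\qquad \varphi(v)=x_1\,v^{-2}\,x_1^{-1}.\tag{3.1}$$

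*Proof.* The first relation of (2.3) gives
$$\begin{aligned}u^2&=(x_4x_5)(x_6x_0)(x_1x_2)(x_3x_4)(x_5x_6)(x_0x_1)(x_2x_3)\\&=x_0^{-1}x_2^{-1}x_4^{-1}x_6^{-1}x_1^{-1}x_3^{-1}x_5^{-1}=v^{-1}.\end{aligned}$$
The second relation of (2.3) gives
$$\begin{aligned}\varphi(u)^{-1}&=x_1^2\,x_3^2\,x_5^2\,x_0^2\,x_2^2\,x_4^2\,x_6^2\\&=x_1\,(x_1x_3)(x_3x_5)(x_5x_0)(x_0x_2)(x_2x_4)(x_4x_6)(x_6x_1)\,x_1^{-1}\\&=x_1\,\big(x_0^{-1}x_2^{-1}x_4^{-1}x_6^{-1}x_1^{-1}x_3^{-1}x_5^{-1}\big)\,x_1^{-1}=x_1\,v^{-1}x_1^{-1}.\end{aligned}$$
The third equality of (3.1) follows from the first two. □

**Definition.** From now on, $G$ denotes the group
$$G=\langle\,x_k,\,t_k\ (k\in\mathbb Z/7):\ x_kx_{k+1}x_{k+3}=1,\ \ t_k\,v\,t_k^{-1}=x_k^7\,\rangle.\tag{3.2}$$

Applying Lemma 2.4 to the seven pairs $(v,x_k^7)$, we see that $G$ is the group of a triangular system on $7+7\cdot14=105$ letters. The generators $x_k$ and $t_k$ are among these letters, so they have type 1.

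**Proposition 3.3.** *The formulas*
$$\varphi(x_k)=x_{-2k}^{-2},\qquad \varphi(t_k)=x_{-2k}\,t_{-2k}\,x_1^{-1}$$
*define a type-preserving endomorphism of $G$. It is surjective, and its kernel contains the nontrivial element*
$$c=[\,t_0ut_0^{-1},\,x_0\,]=t_0\,u\,t_0^{-1}\,x_0\,t_0\,u^{-1}\,t_0^{-1}\,x_0^{-1}.$$

*Proof.* Fix $k$ and put $l=-2k$. The relations of $V$ are preserved by Lemma 3.1. By (3.1),
$$\varphi(t_k)\,\varphi(v)\,\varphi(t_k)^{-1}=x_l\,t_l\,v^{-2}\,t_l^{-1}\,x_l^{-1}=x_l^{-14}=\varphi(x_k)^7.$$
So $\varphi$ is well defined on $G$. The types of $\varphi(x_k)$ and $\varphi(t_k)$ are $-2$ and $1+1-1$, both equal to 1 modulo 3. Hence $\varphi$ preserves the type.

Next, (3.1) also gives
$$\varphi(t_k\,u\,t_k^{-1})=x_l\,t_l\,v\,t_l^{-1}\,x_l^{-1}=x_l^7.\tag{3.3}$$
Therefore $\varphi(t_kut_k^{-1}x_k^3)=x_l^7x_l^{-6}=x_l$. As $k$ varies, $l$ runs through $\mathbb Z/7$, so the image of $\varphi$ contains $V$. It then contains each $t_l=x_l^{-1}\varphi(t_k)\,x_1$. Thus $\varphi$ is surjective.

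Finally, (3.3) gives $\varphi(c)=[x_0^7,x_0^{-2}]=1$. By Lemma 2.1, the elements $x_0$ and $v=u^{-2}$ have infinite order. Hence $u^{\pm1}\notin\langle v\rangle$ and $x_0\notin\langle x_0^7\rangle$. Britton's lemma for the stable letter $t_0$ shows that $c\neq1$. □

Combining Propositions 2.2 and 3.3 with Lemma 2.3 gives the main result.

**Corollary 3.4.** *The group $\widehat G$ is a Garside group that is not Hopfian. It is the group of fractions of a Garside monoid with 105 atoms and 212 simple elements.*

In particular, $\widehat G$ is a non-Hopfian group that is biautomatic [6] and acts geometrically on a Helly graph [13].

**Corollary 3.5.** *The non-Hopfian group $G$ has a finite C(3)-T(6) presentation. It acts freely and cocompactly on a two-dimensional systolic complex.*

*Proof.* Consider the presentation given by the triangular system. Its relators have length 3. Its pieces have length 1, since the link has no multiple edge, and the link has no cycle of length 3, 4 or 5. These are the conditions C(3) and T(6), see [10]. The complex $\widetilde K$ is simplicial, by uniqueness of geodesics and the absence of multiple edges in the link. It is simply connected and its vertex links have girth at least 6, so it is systolic in the sense of [14]. □

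**Remark.** The element $c$ has trivial image in every finite quotient of $G$, and so does $(c,0)$ in every finite quotient of $\widehat G$. This is Malcev's argument. For a finite group $Q$, precomposition with $\varphi$ is an injective self-map of the finite set $\mathrm{Hom}(G,Q)$. It is therefore bijective, so every homomorphism $G\to Q$ factors through $\varphi$.

**Remark.** The group $V$ is an arithmetic lattice in characteristic 2, and the endomorphism of Lemma 3.1 is modelled on the Frobenius map. It doubles the length of straight words. Since $u^{-2}=v$, the element $u$ has translation length $7/2$, and its image has the odd translation length 7. This is why (3.3) produces an odd power of $x_l$.

## 4. Do quotients determine a Garside group?

Two groups that are quotients of each other are isomorphic as soon as one of them is Hopfian. We now show that, among Garside groups, infinitely many isomorphism classes can be quotients of one another.

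For $n\geq0$, put
$$G_n=\langle\,G,s:\ s\,x_0^{2^n}s^{-1}=x_0^{2^n}\,\rangle.$$
By Lemma 2.4, this is the group of a triangular system in which $s$ has type 1. So $\widehat{G_n}$ is a Garside group.

**Lemma 4.1.** *For all $m,n\geq0$, the group $\widehat{G_m}$ is a quotient of $\widehat{G_n}$.*

*Proof.* The identity on generators defines a surjection $G_{n+1}\to G_n$. Conversely, we have $\varphi(x_0^{2^n})=x_0^{-2^{n+1}}$. So $\varphi$, together with $s\mapsto s$, defines a homomorphism $G_n\to G_{n+1}$, which is surjective by Proposition 3.3. Both maps preserve the type. We lift them by Lemma 2.3 and compose. □

The group $V$ has Kazhdan's property (T) [4]. Hence every action of $V$ on a tree without inversions fixes a vertex [19]. Being infinite, $V$ is in particular not cyclic.

**Lemma 4.2.** *The quotient of $\widehat{G_n}$ by its center is isomorphic to $G_n$.*

*Proof.* It suffices to show that $G_n$ has trivial center. View $G_n$ as an HNN extension of $V$ with eight stable letters, acting on its Bass–Serre tree. Edge stabilizers are cyclic, so each vertex is the only vertex fixed by its stabilizer. A central element must therefore fix the whole tree, and so it lies in $\langle x_0^7\rangle\cap\langle x_1^7\rangle$. Nontrivial powers of $x_0$ and of $x_1$ label geodesics with different first edges. By uniqueness of geodesics, this intersection is trivial. □

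**Lemma 4.3.** *For every $m$, there is $j$ such that $G_n$ is not isomorphic to $G_m$ for any $n\geq j$.*

*Proof.* By Proposition 1.2(iii), we can choose $j$ such that none of the eight nontrivial elements $x_k^7$ and $x_0^{2^m}$ is a $2^j$-th power in $G_m$.

Let $n\geq j$. As an HNN extension of $G$, the group $G_n$ acts on a tree without inversions and without a global fixed vertex. Every element fixing an edge is conjugate to a power of $x_0^{2^n}$, so it is a $2^j$-th power.

Suppose that $G_m$ is isomorphic to $G_n$. Then $G_m$ has an action with the same properties, and its subgroup $V$ fixes some vertex $o$. The element $x_k^7=t_kvt_k^{-1}$ fixes both $o$ and $t_ko$. By the choice of $j$ it fixes no edge, so $t_ko=o$. In the same way, $x_0^{2^m}=s\,x_0^{2^m}s^{-1}$ fixes $o$ and $so$, so $so=o$. Thus $G_m$ fixes $o$, a contradiction. □

By Lemmas 4.2 and 4.3, each isomorphism class occurs only finitely often in the sequence $(\widehat{G_n})_{n\geq0}$. With Lemma 4.1, this proves:

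**Proposition 4.4.** *There exist infinitely many pairwise non-isomorphic Garside groups, each of which is a quotient of all the others. In particular, they all have the same profinite completion.*

Our examples split as HNN extensions, and they use many atoms. This suggests two problems.

**Question 1.** *Is there a non-Hopfian Garside group whose central quotient has property (T)?*

**Question 2.** *Is the group of fractions of a Garside monoid with two atoms always Hopfian?*
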